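\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Tu}{{\mathcal T}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\overline{D}^{\#}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the packing bound in Tur\'an's problem\\
on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \tableofcontents}

\begin{abstract}
Let $\Om$ be a symmetric open neighborhood of $0$ in a locally compact
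abelian group $G$. Its Tur\'an constant $\Tu_G(\Om)$ is the supremum of
$\int_G f$ over the positive definite functions with $f(0)=1$ and support
in $\Om$. R\'ev\'esz proved, using the structure theory of such groups,
that $\Tu_G(\Om)\le 1/\rho$ whenever $\Om\cap(\La-\La)=\{0\}$ for a set
$\La$ of uniform asymptotic upper density $\rho>0$.

We derive this theorem from the definitions by one application of the
Cauchy--Schwarz inequality. The inequality is the one used by Cohn and
Zhao for sphere packings in $\RR^d$. The new point is that, for a suitable
test set, the boundary term cancels in the supremum that defines
$1/\rho$. No structure theory, Fourier transform or F\o lner sets are
needed. The same lines prove the Delsarte version of the theorem, due to
Berdysheva and R\'ev\'esz, and yield an estimate for finite packings with
an exponentially small error.
\end{abstract}

\section{Introduction}\label{sec:intro}

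\subsection{The Tur\'an problem}

The subject of this note is the following extremal question.

\begin{problem}\label{pr:turan}
A positive definite function takes the value $1$ at the origin and is
supported in a prescribed symmetric open set $\Om$. What is the best upper
bound for its integral?
\end{problem}

The question has carried Tur\'an's name since Stechkin's paper
\cite{Stechkin} on intervals of the circle, although Siegel \cite{Siegel}
had answered it for Euclidean balls much earlier. Arestov and Berdysheva
\cite{AB} found the answer $|\Om|/2^d$ for convex lattice tiles of
$\RR^d$. Kolountzakis and R\'ev\'esz \cite{KR} obtained upper bounds from
packing assumptions in compact groups, in $\RR^d$ and in $\ZZ^d$. A full
history is given in \cite{Rev}.

\subsection{The problem on LCA groups}\label{sec:groups}

Throughout, $G$ is a locally compact abelian (LCA) group with a fixed Haar
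measure $\mu$. A function $f:G\to\CC$ is \emph{positive definite} if
\begin{equation}\label{eq:pd}
\sum_{j,k} c_j\overline{c_k}\,f(x_j-x_k)\ge 0
\end{equation}
for every finite system of points $x_j\in G$ and coefficients
$c_j\in\CC$. Such a function satisfies $f(-x)=\overline{f(x)}$. Its real
part is again positive definite, has the same value at $0$ and the same
integral, and vanishes wherever $f$ does. We therefore consider only
real, and hence even, functions.

\begin{definition}\label{def:turan}
For a symmetric open neighborhood $\Om$ of $0$, the \emph{Tur\'an
constant} $\Tu_G(\Om)$ is the supremum of $\int_G f\,d\mu$ over all
continuous positive definite $f\in L^1(G)$ with $f(0)=1$ and
$\supp f\subset\Om$.
\end{definition}

Variants of this definition drop continuity or require compact support.
The proof below applies to all of them at once, so we do not need to know
that they give the same constant.

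\subsection{Earlier proofs of the packing bound}\label{sec:earlier}

The main result of R\'ev\'esz \cite[Theorem 7]{Rev}, restated as
Theorem~\ref{th:main} below, bounds $\Tu_G(\Om)$ by the reciprocal of the
density of any set $\La$ with $\Om\cap(\La-\La)=\{0\}$. His proof first
reduces to compactly supported functions. It then finds a cocompact copy
of $\ZZ^k$ in a compactly generated subgroup and builds large boxes from a
fundamental domain. The Tur\'an constants of the boxes are estimated by two
results of \cite{KR}, one on quotient groups and one on $\ZZ^k$. Finally,
an averaging lemma moves a box to a place where $\La$ is dense. Berdysheva
and R\'ev\'esz \cite[Theorem 1.1]{BR} extended the bound to the Delsarte
problem, in which only the positive part of $f$ has to be supported in
$\Om$.

For sphere packings in $\RR^d$, the Delsarte version is the bound of Cohn
and Elkies \cite{CE}. The work closest to ours is the proof of that bound
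by Cohn and Zhao \cite[Theorem 3.3]{CZ}, which follows an argument of
Kabatiansky and Levenshtein \cite{KL} on the sphere. They test positive
definiteness on a combination of Lebesgue measure on a ball of radius
$r+\sqrt r$ and point masses at the centers within radius $r$. Boundary
effects disappear as $r\to\infty$. To repeat this in an LCA group one
needs two further ingredients: sets with small boundary (F\o lner sets)
to replace the balls, and a proof that the density can be computed along
them. Both are available; see Pogorzelski, Richard and Strungaru
\cite[\S\S4--5]{PRS}.

We keep the test measure idea of \cite{KL,CZ}, which is
Lemma~\ref{l:cs} below, and dispense with both further ingredients. The
test set is simply a finite piece of $\La$ thickened by a compact set. Its
boundary is never estimated, because the boundary term cancels. Section
\ref{sec:structure} recalls the notion of density. The complete proof
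consists of formula \eqref{eq:volume}, Lemma~\ref{l:cs} and the
computation in \S\ref{sec:general}.

\section{Structural notions: packing, tiling and density}
\label{sec:structure}

\subsection{Packing and tiling}\label{sec:tiling}

Let $\BB_0$ be the family of Borel sets with compact closure. A set
$H\in\BB_0$ \emph{packs} with $\La\subset G$ if the translates $H+\la$,
$\la\in\La$, are pairwise disjoint, that is, if
$(H-H)\cap(\La-\La)\subset\{0\}$. It \emph{tiles} with $\La$ if, in
addition, these translates cover almost all of $G$. The \emph{packing-type
condition} $\Om\cap(\La-\La)=\{0\}$ is the same requirement as packing,
for a set $\Om$ that need not be a difference set.

\subsection{Uniform asymptotic upper density}\label{sec:density}

\begin{definition}[R\'ev\'esz \cite{RevDens,Rev}]\label{def:density}
The \emph{uniform asymptotic upper density} of $\La\subset G$ is
\[
\DD(\La):=\inf_{C\ \mathrm{compact}}\ \sup_{V\in\BB_0}
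\frac{\#(\La\cap V)}{\mu(C+V)} .
\]
\end{definition}

Here $\mu$ is read as outer measure if $C+V$ is not measurable. Enlarging
$C$ can only decrease the supremum, so we may let $C$ run over the compact
neighborhoods of $0$. For nonempty $V$ the denominators are then positive
and finite.

If $L\subset\La\cap V$ is finite, then $L+C\subset C+V$, and $L$ is itself
an admissible choice of $V$. So for nonempty $\La$ the supremum may be
restricted to the finite nonempty sets $L\subset\La$. Taking reciprocals,
with $1/\infty=0$, we get
\begin{equation}\label{eq:volume}
\frac1{\DD(\La)}=\sup_C v(C),\qquad\text{where}\quad
v(C):=\inf_{\substack{L\subset\La\\ 0<\#L<\infty}}\frac{\mu(L+C)}{\#L}.
\end{equation}
This is all we shall use about the density.

\section{The upper bound from packing}\label{sec:bound}

\subsection{Finite packings and the compact case}\label{sec:finite}

The following lemma is the Cauchy--Schwarz inequality for the form
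$\iint f(x-y)\,d\alpha(x)\,d\beta(y)$, applied to counting measure on $L$
and Haar measure on $W$; compare \cite[\S3]{CZ}. We deduce it from
\eqref{eq:pd} by a classical averaging device, usually attributed to
F.~Riesz.

\begin{lemma}\label{l:cs}
Let $f\in L^1(G)$ be real and positive definite with $f(0)=1$. Let
$L\subset G$ be a finite set such that $f(\la-\la')\le0$ for distinct
$\la,\la'\in L$. Let $W$ be a compact set of positive measure, and put
$u(x):=\int_W f(x-y)\,d\mu(y)$. Then
\begin{equation}\label{eq:cs}
\Big(\sum_{\la\in L}u(\la)\Big)^2\le \#L\int_W u\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The function $u=f*\chi_W$ is bounded and continuous. Put $m:=\mu(W)$ and
fix $t\in\RR$. Apply \eqref{eq:pd} to the points of $L$ with coefficient
$1$, together with points $y_1,\dots,y_n\in W$ with coefficient $-tm/n$.
Since $\sum_{\la,\la'\in L}f(\la-\la')\le\#L$, we obtain
\[
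0\le \#L-\frac{2tm}{n}\sum_{j}\sum_{\la\in L}f(\la-y_j)
+\frac{t^2m^2}{n^2}\Big(n+\sum_{j\ne k}f(y_j-y_k)\Big).
\]
Averaging over $W$ in each of the variables $y_j$ in turn gives
\[
0\le \#L-2t\sum_{\la\in L}u(\la)
+t^2\Big(\frac{m^2}{n}+\frac{n-1}{n}\int_W u\,d\mu\Big).
\]
Let $n\to\infty$. The resulting polynomial in $t$ is nonnegative on $\RR$,
so its discriminant is at most $0$, which is \eqref{eq:cs}.
\end{proof}

If $G$ is compact, we can take $W=G$. Then $u$ is the constant $\int_Gf$,
and \eqref{eq:cs} gives the bound $\int_G f\le\mu(G)/\#L$ of \cite{KR}.
In general, $u$ is close to $\int_G f$ only away from the boundary of $W$.

\subsection{The bound in general LCA groups}\label{sec:general}

\begin{theorem}[R\'ev\'esz]\label{th:main}
Suppose that a symmetric open neighborhood $\Om$ of $0$ and a set
$\La\subset G$ satisfy $\Om\cap(\La-\La)=\{0\}$, and that
$\rho:=\DD(\La)>0$. Then $\Tu_G(\Om)\le1/\rho$.
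\end{theorem}

A function admissible for $\Om$ vanishes at all nonzero points of
$\La-\La$. Hence Theorem~\ref{th:main} is contained in the next statement,
and so is its Delsarte version \cite[Theorem 1.1]{BR}.

\begin{theorem}\label{th:general}
Let $\La\subset G$ have density $\rho:=\DD(\La)>0$. Let $f\in L^1(G)$ be
real and positive definite, with $f(0)=1$ and $f(\la-\la')\le0$ for
distinct $\la,\la'\in\La$. Then $\int_G f\,d\mu\le1/\rho$.
\end{theorem}

\begin{proof}
We may assume that $I:=\int_G f\,d\mu>0$. Fix $0<\e<I$, put
$B:=\|f\|_1+\e$, and choose a symmetric compact set $S\ni0$ with
$\int_{G\setminus S}|f|\,d\mu\le\e$.

Take a compact neighborhood $C$ of $0$ and a finite nonempty set
$L\subset\La$. We apply Lemma~\ref{l:cs} with $W:=L+C+S$. The function
$u(x)=\int_{x-W}f\,d\mu$ is at most $B$ everywhere. For $x\in L+C$, and in
particular for $x\in L$, we have $x-W\supset S$ and therefore
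$|u(x)-I|\le\e$. Thus \eqref{eq:cs} yields
\begin{equation}\label{eq:key}
(I-\e)^2\,\#L\le (I+\e)\,\mu(L+C)+B\big(\mu(L+C+S)-\mu(L+C)\big).
\end{equation}
Move the terms containing $\mu(L+C)$ to the left, divide by $\#L$, and
take the infimum over $L$. Since $B-I-\e\ge0$, we get from
\eqref{eq:volume}
\[
(I-\e)^2+(B-I-\e)\,v(C)\le B\,v(C+S)\le \frac B\rho .
\]
Now take the supremum over $C$. By \eqref{eq:volume} this replaces $v(C)$
by $1/\rho$. The finite term $B/\rho$ cancels, leaving
$(I-\e)^2\le(I+\e)/\rho$. Letting $\e\to0$ gives $I\le1/\rho$.
\end{proof}

\begin{remark}
The last term of \eqref{eq:key} is the boundary term. It cancels because
$C$ and $C+S$ compete in the same supremum. The freedom to enlarge the
compact set is used in a related way to show that Leptin's invariant of a
locally compact group is either $1$ or $\infty$; see \cite[\S3.1]{PRS}.
\end{remark}

\subsection{Consequences for finite packings and for tiles}
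\label{sec:consequences}

Neither of the results in this subsection is needed for
Theorem~\ref{th:main}. The first is a finite form of the bound, with an
explicit error. We write $nS$ for the $n$-fold sum $S+\dots+S$, with
$0S:=\{0\}$.

\begin{proposition}\label{prop:finite}
Let $f$ and $L\ne\emptyset$ be as in Lemma~\ref{l:cs}. Suppose that
$S:=\supp f$ is compact and that $I:=\int_G f\,d\mu>0$. Put
$B:=\int_G\max(f,0)\,d\mu$ and $\theta:=1-I/B\in[0,1)$. Then
\[
\mu(L+nS)\ge(1-\theta^n)\,I\,\#L\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
The derivation of \eqref{eq:key} remains valid with $\e=0$, with this
value of $B$, and with $C=nS$ for any $n\ge0$. For
$w_n:=\mu(L+nS)/\#L$ it gives $I^2\le Iw_n+B(w_{n+1}-w_n)$, that is,
$I-w_{n+1}\le\theta(I-w_n)$. As $w_0\ge0$, induction gives
$I-w_n\le\theta^nI$.
\end{proof}

For completeness we also recover the application to tiles
\cite[Corollary~5]{Rev}. The deduction follows \cite{Rev}, except that
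the standard polynomial growth argument replaces a lemma quoted there.

\begin{corollary}[R\'ev\'esz]\label{cor:tile}
If $H\in\BB_0$ tiles $G$ with $\La$ and $\Om=H-H$ is open, then
$\Tu_G(\Om)=\mu(H)$.
\end{corollary}

\begin{proof}
For compact $A\subset H$ of positive measure, the function
$\chi_A*\chi_{-A}/\mu(A)$ is admissible and has integral $\mu(A)$. Inner
regularity gives $\Tu_G(\Om)\ge\mu(H)$.

For the converse, by Theorem~\ref{th:main} and \eqref{eq:volume} it
suffices to show that $v(C)\le\mu(H)$ for every compact neighborhood $C$
of $0$. Choose a compact neighborhood $K$ of $0$ containing $C-H$, and a
finite set $F$ with $K+K\subset F+K$. Then $(n+1)K\subset nF+K$ and
$\#(nF)\le(n+1)^{\#F}$. So $\mu(nK)$ grows at most polynomially, and
\[
\inf_{n\ge1}\frac{\mu((n+1)K)}{\mu(nK)}=1 .
\]
Let $L:=\La\cap(nK-H)$. This set is finite, since it is relatively compact
and its nonzero differences avoid the neighborhood $\Om$ of $0$. The set
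$L+H$ covers almost all of $nK$, so $\#L\,\mu(H)\ge\mu(nK)>0$. Also
$L+C\subset(n+1)K$. Hence $v(C)\le\mu(H)\,\mu((n+1)K)/\mu(nK)$ for every
$n\ge1$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. V. Arestov and E. E. Berdysheva, The Tur\'an problem for a
class of polytopes, \emph{East J. Approx.} \textbf{8} (2002), 381--388.

\bibitem{BR} E. E. Berdysheva and Sz. Gy. R\'ev\'esz, Delsarte's extremal
problem and packing on locally compact Abelian groups, \emph{Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5)} \textbf{24} (2023), 1007--1052;
arXiv:1904.03614.

\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I,
\emph{Ann. of Math. (2)} \textbf{157} (2003), 689--714.

\bibitem{CZ} H. Cohn and Y. Zhao, Sphere packing bounds via spherical
codes, \emph{Duke Math. J.} \textbf{163} (2014), 1965--2002;
arXiv:1212.5966.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings
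on a sphere and in space, \emph{Problems Inform. Transmission}
\textbf{14} (1978), 1--17.

\bibitem{KR} M. N. Kolountzakis and Sz. Gy. R\'ev\'esz, Tur\'an's extremal
problem for positive definite functions on groups, \emph{J. London Math.
Soc. (2)} \textbf{74} (2006), 475--496; arXiv:math/0312218.

\bibitem{PRS} F. Pogorzelski, C. Richard and N. Strungaru, Leptin
densities in amenable groups, arXiv:2107.04760.

\bibitem{RevDens} Sz. Gy. R\'ev\'esz, On uniform asymptotic upper density
in locally compact abelian groups, arXiv:0904.1567.

\bibitem{Rev} Sz. Gy. R\'ev\'esz, Tur\'an's extremal problem on locally
compact abelian groups, \emph{Anal. Math.} \textbf{37} (2011), 15--50;
arXiv:0904.1824. Statement numbers refer to the 2009 preprint.

\bibitem{Siegel} C. L. Siegel, \"Uber Gitterpunkte in convexen K\"orpern
und ein damit zusammenh\"angendes Extremalproblem, \emph{Acta Math.}
\textbf{65} (1935), 307--323.

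\bibitem{Stechkin} S. B. Stechkin, An extremal problem for trigonometric
series with nonnegative coefficients (in Russian), \emph{Acta Math. Acad.
Sci. Hungar.} \textbf{23} (1972), 289--291.

\end{thebibliography}

\end{document}
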